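\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\mfT}{{\mathfrak T}}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\curl}{curl}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Sharp well-posedness for a $2D$ Green-Naghdi system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the variant of the $2D$ Green-Naghdi equations introduced by Israwi, who proved its well-posedness in $X^s=H^s\times(H^{s+1})^2$ for $s>2$. We show that no derivative of the depth is needed. For finite energy data with bounded vorticity and with a depth bounded from above and below, a solution exists if and only if the divergence of the velocity is bounded. This solution is unique, and it persists as long as the depth stays away from zero and the $X^0$ norm stays bounded. The system is well-posed in $X^s$ exactly when $s>1$. Finally, for every $s>1$ we find the optimal time scale, in terms of the amplitude and shallowness parameters, on which the $X^s$ norm is controlled.
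\end{abstract}

\maketitle

\section{Introduction}
\subsection{General setting}
The Green-Naghdi equations \cite{GN} describe a shallow layer of ideal fluid moving under gravity, with no restriction on the size of the waves. In dimensionless variables, the fluid lies between the bottom $-1+\eps b(x)$ and the surface $\eps\zeta(t,x)$, $x\in\R^2$. Its depth is $h=1+\eps(\zeta-b)$ and its vertically averaged horizontal velocity is $v$. The parameters $\eps,\mu\in(0,1)$ measure the amplitude and the shallowness, and $b\in C_b^\infty(\R^2)$. Israwi \cite{Is} derived the following variant of these equations:
\begin{equation}\label{GN}
\left\{
\begin{array}{l}
\partial_t\zeta+\nabla\cdot(hv)=0,\\[1mm]
\mfT\big(\partial_tv+\eps(v\cdot\nabla)v\big)+h\nabla\zeta\\[1mm]
\qquad+\mu\eps\big\{\nabla\big(\frac23h^3Q+\frac\eps2h^2B\big)+(\eps h^2Q+\eps^2hB)\nabla b\big\}=0,
\end{array}\right.
\end{equation}
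where $Q=(\nabla\cdot v)^2-\det\nabla v$, $B=v\cdot(\nabla^2b)v$ and
\begin{align*}
\mfT u={}&hu-\tfrac\mu3\nabla(h^3\nabla\cdot u)+\tfrac{\mu\eps}2\big[\nabla(h^2\nabla b\cdot u)-h^2(\nabla\cdot u)\nabla b\big]\\
&+\mu\eps^2h(\nabla b\cdot u)\nabla b-\mu\nabla^\perp\curl u.
\end{align*}
Deleting the last term of $\mfT$ gives the standard Green-Naghdi system, which has the same precision as a water wave model. The energy space for $U=(\zeta,v)$ is $X^s=H^s\times(H^{s+1})^2$, with
$$
|U|_{X^s}^2=|\zeta|_{H^s}^2+|v|_{H^s}^2+\mu|\nabla\cdot v|_{H^s}^2+\mu|\curl v|_{H^s}^2.
$$
The main theorem of \cite{Is} states that if $s>2$, $U_0\in X^s$ and $\inf h_0>0$, then \eqref{GN} has a unique maximal solution in $C([0,T_{max});X^s)$. Moreover $\eps T_{max}$ is bounded from below uniformly in $\eps,\mu$, and if $T_{max}<\infty$ then the $X^s$ norm blows up or the depth tends to zero.

For the standard $2D$ system, the first existence result \cite{AL} involved a loss of derivatives. This loss was later removed, see \cite{FI,DI,Kh}; for instance, Duch\^ene and Israwi \cite{DI} take $\zeta\in H^N$ with an integer $N\geq4$. In $1D$, Inci \cite{In} lowered the condition $s>3/2$ of \cite{Li,Is1} to $s>1/2$ by a Lagrangian method. To our knowledge, the well-posedness results available in $2D$, for either system, all require a Lipschitz surface and do not reach $s\le2$.

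Our purpose is to find the exact range of well-posedness of \eqref{GN}. Theorems \ref{main} and \ref{optimal} below give the following.
\begin{itemize}
\item Let $U_0\in X^0$ have bounded vorticity and a depth that is merely measurable and bounded from above and below. A solution exists \emph{if and only if} $\nabla\cdot v_0\in L^\infty$. It is then unique among finite energy solutions and, for fixed $\mu$, it lives for a time of order at least $1/\eps$. Dam-break data are allowed.
\item In the blow-up alternative of \cite{Is}, the $X^s$ norm can be replaced by the $X^0$ norm.
\item The system is well-posed in $X^s$ for all $s>1$, and existence fails for $s\le1$.
\item For $s>1$ the $X^s$ norm is controlled, uniformly in $\eps$ and $\mu$, for times of order $1/(\eps\kappa_s(\mu))$, and in general not for longer. Here
\begin{equation}\label{kappa}
\kappa_s(\mu)=\mu^{\frac s2-1}\ \ (1<s<2),\qquad \kappa_2(\mu)=\sqrt{\log(e/\mu)},\qquad \kappa_s(\mu)=1\ \ (s>2).
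\end{equation}
\end{itemize}
As a by-product, rotation invariant solutions of the \emph{standard} system exist until the depth vanishes (Corollary \ref{radial}).

The starting point is that the acceleration, its curl and the depth-integrated pressure solve a first order elliptic system whose principal part has constant coefficients. The depth enters only through terms of order zero, so that it never has to be differentiated. Elliptic equations for this pressure are familiar in numerical work \cite{KDGS}, and it plays here the role of the effective viscous flux in Hoff's theory of compressible flows \cite{Ho}. The uniqueness proof combines ideas of Yudovich \cite{Yu}, Loeper \cite{Lo} and Crippa and De Lellis \cite{CD}. The optimality of the time scale relies on the mechanism found by Bourgain and Li \cite{BL} for the Euler equations.

\subsection{Organization of the paper}
Section \ref{sec:der} defines finite energy solutions and derives the first order formulation. Preliminary results are gathered in Section \ref{sec:pre}, a priori estimates in Section \ref{sec:apriori} and the stability estimate in Section \ref{sec:stab}. The main theorem is stated and proved in Section \ref{sec:main}, and Section \ref{sec:opt} shows that its time scale is optimal.

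\subsection{Notation}
We write $C(\lambda_1,\lambda_2,\dots)$ for a constant that is nondecreasing in its arguments, and $A\lesssim A'$ for $A\le CA'$, the dependence of $C$ being specified in each proof. Dependence on $s$ and, unless otherwise stated, on $b$ is not displayed. The norm of $L^r=L^r(\R^2)$ is $|\cdot|_r$, the scalar product of $L^2$ is $(\cdot,\cdot)$, and $L^p_TE=L^p(0,T;E)$. We set $\Lambda=(1-\Delta)^{1/2}$, $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, $\nabla^\perp=(-\partial_2,\partial_1)^T$ and $\curl v=\partial_1V_2-\partial_2V_1$ for $v=(V_1,V_2)^T$. Throughout,
$$
d=\nabla\cdot v,\quad \omega=\curl v,\quad g=\nabla b,\quad D_t=\partial_t+\eps v\cdot\nabla,\quad a=D_tv.
$$
We also use $|u|_{r,h}=(\int h|u|^r)^{1/r}$, with $|u|_{\infty,h}=|u|_\infty$, and the space $Z\subset X^0$ defined by the norm
$$
|U|_Z=|U|_{X^0}+|\zeta|_\infty+|d|_\infty+|\omega|_\infty.
$$
Note that $X^s\subset Z$ for $s>1$.

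\section{Derivation of a first order formulation}\label{sec:der}
\subsection{Finite energy solutions}
When $\zeta$ is not smooth, we read the hydrostatic term as
$$
h\nabla\zeta=\nabla\Pi+\eps\zeta g,\qquad \Pi=(1-\eps b)\zeta+\tfrac\eps2\zeta^2.
$$
Since $\mfT a$ contains the products $ha$ and $h^3\nabla\cdot a$, we require $a$ and $\nabla\cdot a$ to be functions.

\begin{definition}
A finite energy solution on $[0,T]$ is a weakly continuous map $U:[0,T]\to X^0$ such that $h$ is bounded from above and below by positive constants, $a$ and $\nabla\cdot a$ belong to $L^1_T(L^1+L^2)$, and \eqref{GN} holds in the sense of distributions. It is a $Z$-solution if in addition $\sup_{[0,T]}|U(t)|_Z<\infty$.
\end{definition}

The change of unknowns
\begin{equation}\label{scaling}
(\zeta,v,b)\longmapsto\eps\,(\zeta,v,b)(\sqrt\mu\,t,\sqrt\mu\,x)
\end{equation}
reduces \eqref{GN} to the case $\eps=\mu=1$. \emph{We use this normalization up to the end of Section \ref{sec:stab}, except in Lemma \ref{comm} and Proposition \ref{uniform}.} For $u\in L^\infty_TL^2_{loc}$, $D_tu$ means $\partial_tu+\nabla\cdot(vu)-du$. In particular $D_th=-hd$.

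\begin{lemma}\label{chain}
Let $U$ be a finite energy solution. Let $u\in L^\infty_TL^2_{loc}$ be weakly continuous in time, with $D_tu\in L^1_TL^1_{loc}$.

(i) If $\phi$ is $C^1$ with bounded gradient and $j\in\mathbb Z$, then $\phi(u)$ and $h^ju$ are weakly continuous, and
$$D_t\phi(u)=\nabla\phi(u)\cdot D_tu,\qquad D_t(h^ju)=h^j(D_tu-jdu).$$

(ii) If $u\in L^\infty_TL^2$ is scalar, $2\le r\le\infty$ and $t,t'\in[0,T]$, then
$$|u(t)|_{r,h}\le|u(t')|_{r,h}+\Big|\int_{t'}^t|D_tu|_{r,h}\Big|.$$
\end{lemma}
\begin{proof}
Let $u_\eta$ be a mollification of $u$ in $x$. As $v\in L^\infty_TH^1$, the commutator lemma of DiPerna and Lions \cite[Lemma II.1]{DL} gives $D_tu_\eta\to D_tu$ in $L^1_TL^1_{loc}$. Moreover $u_\eta(t)\to u(t)$ in $L^2_{loc}$ for every $t$. The chain rule for $u_\eta$, integrated between any two times, thus passes to the limit. We apply it to $h^j\beta_n(u)$, where $\beta_n=n\tanh(\cdot/n)$, and let $n\to\infty$ to get the second formula.

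For $j=1$ this formula reads $\partial_t(hu)+\nabla\cdot(hvu)=hD_tu$. Replacing $u$ by $|\beta_n(u)|^r$, integrating in $x$ and using H\"older's inequality gives (ii) for $r<\infty$. For $r=\infty$ we use instead $\beta_1((\pm u-m(t))_+)^2$, where $m(t)$ is the right-hand side of (ii).
\end{proof}

\subsection{Derivation of the elliptic and transport equations}
Let $U$ be a finite energy solution, and set $A=\nabla\cdot a-2Q$ and $G=g\cdot a+B$. For $v\in H^1$ one has, by density, $\nabla\cdot((v\cdot\nabla)v)=\nabla\cdot(vd)-2\det\nabla v$ and $\curl((v\cdot\nabla)v)=\nabla\cdot(v\omega)$. Hence
\begin{equation}\label{Dd}
D_td=A+d^2,\qquad D_t\omega=\curl a-d\omega,\qquad D_t(g\cdot v)=G.
\end{equation}
Define
$$
P=\Pi-\tfrac13h^3A+\tfrac12h^2G,\qquad\Omega=\curl a.
$$
The second equation of \eqref{GN} is $ha+\nabla P-\nabla^\perp\Omega+(\zeta-\frac12h^2A+hG)g=0$. Eliminating $A$, we obtain
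\begin{equation}\label{CR}
\nabla P-\nabla^\perp\Omega+f=0,\qquad f=ha+\Big(\zeta+\frac{3}{2h}(P-\Pi)+\frac h4G\Big)g.
\end{equation}
Together with the definitions of $P$ and $\Omega$, this says that $W=(a,P,\Omega)$ solves, for almost every $t$,
\begin{equation}\label{Dirac}
\mathcal LW:=\mathcal DW+MW=F,
\end{equation}
where
\begin{align*}
\mathcal DW&=\big(\nabla P-\nabla^\perp\Omega,\ \nabla\cdot a,\ -\curl a\big),\\
MW&=\Big(ha+\frac h4(g\cdot a)g+\frac{3P}{2h}g,\ \ \frac{3P}{h^3}-\frac{3}{2h}g\cdot a,\ \ \Omega\Big),\\
F&=\Big(\Big(\frac{3\Pi}{2h}-\zeta-\frac h4B\Big)g,\ \ 2Q+\frac{3\Pi}{h^3}+\frac{3B}{2h},\ \ 0\Big).
\end{align*}
The operator $\mathcal D$ is skew-adjoint, $\mathcal D^2=\Delta$, and
\begin{equation}\label{coer}
MW\cdot W\ge h|a|^2+3h^{-3}P^2+\Omega^2.
\end{equation}
Finally, let
$$
\sigma=\tfrac32g\cdot v-hd,\qquad q=\omega/h.
$$
We check in Lemma \ref{ell} that $\Omega$ is a function. Then \eqref{Dd} and Lemma \ref{chain} give
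\begin{equation}\label{ODE}
D_t\zeta=\sigma-\tfrac12g\cdot v,\qquad D_t\sigma=\frac{3(P-\Pi)}{h^2},\qquad D_tq=\frac\Omega h,\qquad D_tv=a.
\end{equation}

\section{Mathematical analysis of the system}
\subsection{Preliminary results}\label{sec:pre}

\begin{lemma}\label{ell}
Let $U\in X^0$ with $h>0$ and $|h|_\infty+|1/h|_\infty+|b|_{W^{2,\infty}}\le N$. Then $\mathcal L$ is an isomorphism from $H^1$ to $L^2$ and from $L^2$ to $H^{-1}$, with bounds depending only on $N$. Let $W$ solve \eqref{Dirac}, with $a,P\in L^1+L^2$.

(i) One has $|P|_4+|\Omega|_4\le C(N,|U|_{X^0})$.

(ii) If $\nabla v\in L^4$, then $|W|_{H^1}+|P|_\infty+|\Omega|_\infty\le C(N)\big(|\zeta|_2+|\zeta g|_4+|v|_{W^{1,4}}^2\big)$.

(iii) If $|U|_Z\le N$, then $|W|_{W^{1,4}}\le C(N)$ and
$$|\nabla v|_r+|\nabla P|_r+|\nabla\Omega|_r\le C(N)\,r\qquad(2\le r<\infty).$$
Here the constants depend on $b$ only through $N$.
\end{lemma}
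\begin{proof}
For $W\in H^1$ we have $|\mathcal DW|_2=|\nabla W|_2$ and, by \eqref{coer}, $|W|_2^2\lesssim(\mathcal LW,W)$. The adjoint $-\mathcal D+M^T$ has the same properties. So both are isomorphisms $H^1\to L^2$, and by duality $L^2\to H^{-1}$.

(i) Let $\mathcal G=(1+\mathcal D)^{-1}=(1-\mathcal D)(1-\Delta)^{-1}$. The kernels of $(1-\Delta)^{-1}$, of its gradient and of $\mathcal G$ are bounded by a multiple of $k(x)=|x|^{-1}e^{-|x|/2}$, which lies in $L^r$ for $1\le r<2$. We have
\begin{equation}\label{res}
W=\mathcal G\big(F+(1-M)W\big),
\end{equation}
and $(1-M)W$ does not involve $\Omega$. Since $F\in L^1+L^2$, it follows that $W\in L^{3/2}+L^2\subset H^{-1}$, and then that $W'=W-\mathcal GF\in L^2$. As $\mathcal LW'=(1-M)\mathcal GF$, we get $|W|_{L^{3/2}+L^2}\lesssim|F|_{L^1+L^2}$. The divergence and the curl of \eqref{CR} are
\begin{equation}\label{POm}
(1-\Delta)P=P+\nabla\cdot f,\qquad(1-\Delta)\Omega=\Omega-\curl f.
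\end{equation}
Thus $|P|+|\Omega|\lesssim k*(|W|+|\zeta g|+|v|^2)$, and convolution with $k$ maps $L^{3/2}+L^2$ to $L^4$.

(ii) Now $F\in L^2$, so $W\in L^2$ and $|W|_{H^1}\lesssim|F|_2$. Convolution with $k$ maps $L^4$ to $L^\infty$.

(iii) Recall that Calder\'on-Zygmund operators have norm $O(r)$ on $L^r$, $r\ge2$. This gives the bound on $\nabla v$. Then $F\in L^4$, and \eqref{res} bounds $W$ in $W^{1,4}$. Hence $f$ is bounded in $L^2\cap L^\infty$, and \eqref{CR} gives the bounds on $\nabla P$ and $\nabla\Omega$.
\end{proof}

The next result is the source of both the necessary condition and the uniqueness in the energy class. It exploits the fact that \eqref{ODE} is a second order equation for $\zeta$ along trajectories.

\begin{proposition}\label{auto}
A finite energy solution on $[0,T]$, $T>0$, with $\omega(0)\in L^\infty$ is a $Z$-solution. In particular $d(0)\in L^\infty$.
\end{proposition}
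\begin{proof}
For $t'\in\{0,T\}$, let $u=\zeta+(t'-t)\sigma$. By \eqref{ODE},
$$
D_tu=3(t'-t)h^{-2}(P-\Pi)-\tfrac12g\cdot v,\qquad u(t')=\zeta(t')\in L^2\cap L^\infty.
$$
By Lemma \ref{ell}(i), $D_tu$ and $D_tq$ belong to $L^\infty_TL^4$. Lemma \ref{chain}(ii) then bounds $u(t)$ and $q(t)$ in $L^4$ for every $t$. Choosing $t'$ with $|t-t'|\ge T/2$, we bound $\sigma(t)$ in $L^4$. Therefore $v\in L^\infty_TW^{1,4}$, and $v$, $P$, $\Omega$ are bounded by Lemma \ref{ell}(ii). The same argument with $L^\infty$ in place of $L^4$ bounds $\sigma(t)$ and $q(t)$, hence $d(t)$ and $\omega(t)$, for every $t\in[0,T]$.
\end{proof}

For a $Z$-solution we set
$$N(t)=|U(t)|_Z+|1/h(t)|_\infty.$$
By Lemma \ref{ell}(iii), $v$ is bounded and log-Lipschitz, so it generates a flow of homeomorphisms $\Phi(t,\cdot)$. As $d$ is bounded, the theory of \cite{DL} applies: $\Phi(t)$ carries the measure $h(0)dx$ to $h(t)dx$, and $\partial_t(u\circ\Phi)=(D_tu)\circ\Phi$ for the functions $u$ of Lemma \ref{chain}.

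\begin{lemma}\label{energy}
For a $Z$-solution, $\mathcal E=\int\zeta^2+h\big(|v|^2+\frac13\sigma^2+\frac14(g\cdot v)^2\big)$ satisfies $\mathcal E+|\omega|_2^2=|\zeta|_2^2+(\mfT v,v)$ and
$$
\frac{d\mathcal E}{dt}=-2(\omega,\Omega),\qquad\frac d{dt}\big(\mathcal E+|\omega|_2^2\big)=-\int d\,\omega^2.
$$
\end{lemma}
\begin{proof}
The first identity follows by expanding $\sigma^2$. By \eqref{ODE}, $\frac12\frac d{dt}\int\zeta^2=\int\zeta g\cdot v-\Pi d$, while half the derivative of the other terms of $\mathcal E$ is
$$
\int hv\cdot a+\frac\sigma h(P-\Pi)+\frac h4(g\cdot v)G=\int f\cdot v-\zeta g\cdot v-(P-\Pi)d.
$$
By \eqref{CR}, $\int f\cdot v=\int Pd-\omega\Omega$. Lastly, \eqref{Dd} gives $\frac d{dt}|\omega|_2^2=2(\omega,\Omega)-\int d\omega^2$.
\end{proof}

We also need a classical fact. Let $s>1$ and $v\in L^\infty_TH^{s+1}$. For $0\le r\le s+1$, the equation $\partial_tu+v\cdot\nabla u=S$ is well-posed in $C([0,T];H^r)$, with
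\begin{equation}\label{transp}
|u(t)|_{H^r}\le C(T,|v|_{L^\infty_TH^{s+1}})\Big(|u(0)|_{H^r}+\int_0^t|S|_{H^r}\Big);
\end{equation}
see \cite[Chapter 3]{BCD}. It has the following well-known consequence.

\begin{lemma}\label{conv}
Let $s>1$, and let $v^n\to v$ in $L^\infty_TL^2$ be bounded in $L^\infty_TH^{s+1}$. For fixed $u(0)\in H^s$ and $S\in L^1_TH^s$, the corresponding solutions satisfy $u^n\to u$ in $C([0,T];H^s)$.
\end{lemma}
\begin{proof}
If $u(0)\in H^{s+1}$ and $S\in L^1_TH^{s+1}$, then $u^n$ is bounded in $H^{s+1}$ and converges in $L^2$. The general case follows by density and \eqref{transp}.
\end{proof}

The last lemma keeps track of $\mu$. We write $\kappa=\kappa_s(\mu)$, so that $1\le\kappa\lesssim\mu^{-1/2}$, and $\|u\|_r=|u|_{H^r}+\sqrt\mu|u|_{H^{r+1}}$.

\begin{lemma}\label{comm}
Let $s>1$ and $0<\gamma<\min(1,s-1)$. Uniformly in $\mu\in(0,1)$,
\begin{gather}
|u|_\infty\lesssim\kappa\|u\|_{s-1},\qquad|[\Lambda^s,w]u|_2\lesssim\kappa|w|_{H^s}\|u\|_{s-1},\label{c1}\\
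|[\Lambda^s,w]\nabla u|_2\lesssim\kappa\|w\|_s|u|_{H^s},\label{c2}\\
|[\Lambda^r,w]u|_2\lesssim|w|_{H^s}|u|_{H^{r-\gamma}}\qquad(r=s-1,\,s).\label{c3}
\end{gather}
\end{lemma}
\begin{proof}
Let $\lambda(\xi)=\langle\xi\rangle/(1+\sqrt\mu\langle\xi\rangle)$. Since $\int\lambda^2\langle\xi\rangle^{-2s}d\xi\lesssim\kappa^2$, the Cauchy-Schwarz inequality gives $|\hat u|_1\lesssim\kappa\|u\|_{s-1}$ and $|\lambda\hat u|_1\lesssim\kappa|u|_{H^s}$. Let $\theta$ and $\eta$ be the frequencies of $w$ and $u$, and let $p_r=|\langle\theta+\eta\rangle^r-\langle\eta\rangle^r|$. If $\langle\theta\rangle\le\langle\eta\rangle$, then $p_r\lesssim\langle\theta\rangle\langle\eta\rangle^{r-1}$. Otherwise $p_r\lesssim\langle\theta\rangle^r$. Hence
\begin{align*}
p_s&\lesssim\lambda(\theta)(1+\sqrt\mu\langle\eta\rangle)\langle\eta\rangle^{s-1}+\langle\theta\rangle^s,\\
|\eta|\,p_s&\lesssim\langle\theta\rangle\langle\eta\rangle^s+\langle\theta\rangle^s(1+\sqrt\mu\langle\theta\rangle)\lambda(\eta),\\
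p_r&\lesssim\langle\theta\rangle^\gamma\langle\eta\rangle^{r-\gamma}+\langle\theta\rangle^s\langle\eta\rangle^{r-s}.
\end{align*}
The three commutator estimates follow from Young's inequality $L^1*L^2\subset L^2$; for the last one we use $s-\gamma>1$.
\end{proof}

\subsection{A priori estimates}\label{sec:apriori}
We begin with estimates that involve no derivative of the depth.

\begin{proposition}\label{Zest}
Let $U$ be a $Z$-solution on $[0,T]$.

(i) There are $T_0,N_0>0$, depending only on upper bounds for $N(0)$ and $|b|_{W^{2,\infty}}$, such that $N(t)\le N_0$ for $t\le\min(T,T_0)$.

(ii) There are absolute constants $c,C>0$ such that, if $|U(0)|_Z+|b|_{W^{2,\infty}}\le\delta\le c$, then $N(t)\le C$ for $t\le\min(T,c/\delta)$.

(iii) If $h\ge h_{min}>0$ and $|U|_{X^0}\le K$ on $[0,T]$, then $N(t)\le C(T,K,1/h_{min},N(0))$ on $[0,T]$.
\end{proposition}
\begin{proof}
$\bullet$ Proof of (i). Let $n(t)$ be the sum of $|1/h|_\infty$ and of the norms $|\cdot|_{2,h}$ and $|\cdot|_\infty$ of $\zeta,\sigma,q,v$. The quantities $n$ and $N$ control each other. By Lemma \ref{ell}, the right-hand sides of \eqref{ODE} are bounded in $L^2\cap L^\infty$ by $C(n)$, and $D_t(1/h)=d/h$. So $n$ is Lipschitz and $|n'|\le C(n)$.

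$\bullet$ Proof of (ii). All constants are absolute here. Initially $\mathcal E+|q|_{2,h}^2\le C_0\delta^2$. We argue by continuity, assuming that
$$
\mathcal E+|q|_{2,h}^2\le2C_0\delta^2,\qquad|\zeta|_\infty,\ |\sigma|_\infty,\ |q|_\infty\le1/4.
$$
Then $|U|_{X^0}\lesssim\delta$ and
$$|v|_\infty^2\lesssim|v|_{W^{1,4}}^2\lesssim\delta(1+|d|_\infty+|\omega|_\infty)\lesssim\delta(1+|v|_\infty),$$
so $|v|^2_{W^{1,4}}\lesssim\delta$. Lemma \ref{ell}(ii) gives $|W|_{H^1}+|P|_\infty+|\Omega|_\infty\lesssim\delta$. By \eqref{POm}, $(1-\Delta)\Omega=\curl(a-f)$. Moreover $a-f=-\zeta a+O_{L^2}(\delta^2)$ and $|\zeta a|_{3/2}\le|\zeta|_2|a|_6\lesssim\delta^2$. Hence $|\Omega|_2\lesssim\delta^2$, and by Lemma \ref{energy}
$$
\frac d{dt}\big(\mathcal E+|q|_{2,h}^2\big)=2(q-\omega,\Omega)\lesssim\delta^3.
$$
Let $V(\zeta)=3\zeta^2/(2+2\zeta)$. Uniformly in $x$, \eqref{ODE} gives $D_t\zeta=\sigma+O(\delta)$, $D_t\sigma=-V'(\zeta)+O(\delta)$ and $D_tq=O(\delta)$. Thus $D_t(\frac12\sigma^2+V(\zeta)+q^2)=O(\delta)$. All the assumed bounds are therefore strictly improved as long as $\delta$ and $\delta t$ are small enough.

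$\bullet$ Proof of (iii). Constants now depend on $K$ and $h_{min}$, but not on $H=1+|h|_\infty$. Let $m=e+|\zeta|_\infty+|\sigma|_\infty+|q|_\infty$, so that $H\lesssim m$. As above, $|v|_\infty^2\lesssim|v|^2_{W^{1,4}}\lesssim m^2+|v|_\infty$, whence $|v|_{W^{1,4}}\lesssim m$. We claim that
\begin{equation}\label{claim}
|P|_\infty+|\Omega|_\infty\lesssim H\log m.
\end{equation}
Since $|\Pi|\lesssim h|\zeta|\lesssim h^2$, \eqref{claim} and \eqref{ODE} give $m(t)\le m(0)+C\int_0^tm\log m$, and (iii) follows.

To prove the claim, we first remove the quadratic term. Let $\phi=2(1-\Delta)^{-1}Q$. We have $|Q|_1\lesssim1$ and $|Q|_2\lesssim m^2$. Splitting the logarithmic kernel at $|x|=m^{-4}$ gives $|\phi|_\infty\lesssim\log m$, and so $|\phi|_{H^1}^2=2(Q,\phi)\lesssim\log m$. The vector $W_1=(-\nabla\phi,\phi,0)$ solves $(1+\mathcal D)W_1=(0,2Q,0)$. Hence $\widetilde W=W-W_1=(\tilde a,\widetilde P,\Omega)$ solves $\mathcal L\widetilde W=(F_1,F_2,0)$, with
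$$
|F_1|\lesssim|\zeta|+h(|v|^2+|W_1|),\qquad|F_2|\lesssim|\zeta|+|v|^2+|W_1|.
$$
In particular $|h^{-1/2}F_1|_2+H^{1/2}|F_2|_2\lesssim\rho:=(H\log m)^{1/2}$. Let $\nu^2=\int h|\tilde a|^2+h^{-3}\widetilde P^2+\Omega^2$. From \eqref{coer}, and from the first component of the equation,
$$
\nu^2\lesssim\rho\nu+\rho H^{-1/2}|\widetilde P|_2,\qquad|\nabla\widetilde P|_2+|\nabla\Omega|_2\lesssim H^{1/2}(\rho+\nu).
$$
The set $\{\zeta>1\}$ has measure at most $K^2$, and $h\lesssim1$ outside it. Consequently
$$|\widetilde P|_2\lesssim\nu+|\widetilde P|_4\lesssim\nu+|\widetilde P|_2^{1/2}|\nabla\widetilde P|_2^{1/2},$$
that is, $|\widetilde P|_2\lesssim\nu+|\nabla\widetilde P|_2$. These inequalities give $\nu\lesssim\rho$, and then
$$
|\widetilde P|_{H^1}+|\Omega|_{H^1}\lesssim H\sqrt{\log m}.
$$
Next, $|W_1|_{H^1}\lesssim m^2$, and the equation bounds $\widetilde W$ in $H^1$ by a fixed power of $m$. Its first component then bounds $\nabla\widetilde P$ and $\nabla\Omega$ in $L^4$ by a fixed power of $m$. We conclude with the Brezis-Wainger inequality \cite{BW}, in the form $|u|_\infty\lesssim\sqrt j\,|u|_{H^1}+2^{-j/2}|\nabla u|_4$ for $j\ge1$, taking for $j$ a large multiple of $\log m$.
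\end{proof}

Higher regularity is propagated by an argument of Beale-Kato-Majda type \cite{BKM}.

\begin{proposition}\label{tame}
Let $s>1$ and let $U\in L^\infty_TX^s$ be a $Z$-solution with $N(t)\le N$. Then $U\in C([0,T];X^s)$ and
$$|U(t)|_{X^s}+|W(t)|_{H^{s+1}}\le C(N,T,|U(0)|_{X^s}).$$
\end{proposition}
\begin{proof}
Constants depend on $N$ and $T$. The functions $\zeta,v,d,\omega,W$ are bounded. By \eqref{res} and Moser's product and composition estimates, for $0\le r\le s$,
$$
|W|_{H^{r+1}}\lesssim(1+|\nabla v|_\infty)|U|_{X^r}+|W|_{H^r}.
$$
Iterating, and interpolating with $|W|_2\lesssim1$, we get
$$|W|_{H^{s+1}}\lesssim Y:=(1+|\nabla v|_\infty)(1+|U|_{X^s}).$$
Let $z=(\zeta,d,\omega)$, so that $|U|_{X^s}$ is equivalent to $|z|_{H^s}+|v|_2$. By \eqref{Dd} and the definition of $P$,
\begin{equation}\label{zeq}
D_tz=S:=\Big(g\cdot v-hd,\ \ d^2-\frac{3(P-\Pi)}{h^3}+\frac{3G}{2h},\ \ \Omega-d\omega\Big).
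\end{equation}
Thus $|S|_{H^s}\lesssim Y$, and $z\in C([0,T];H^s)$ by \eqref{transp}. Write $[\Lambda^s,v\cdot\nabla]z=\sum_j[\Lambda^s\partial_j,V_j]z-\Lambda^s(dz)$. The Kato-Ponce estimate for operators of order $s+1$ \cite[\S3.6]{Ta} gives
$$
|[\Lambda^s,v\cdot\nabla]z|_2\lesssim|v|_{W^{1,\infty}}|z|_{H^s}+|v|_{H^{s+1}}|z|_\infty\lesssim Y.
$$
By Lemma \ref{chain}(ii), $|U(t)|_{X^s}\lesssim1+|U(0)|_{X^s}+\int_0^tY$. Since $s>1$ and $d,\omega$ are bounded, $|\nabla v|_\infty\lesssim\log(e+|U|_{X^s})$, and Gronwall's lemma applies.
\end{proof}

We now return to the original variables for an estimate that is uniform in the parameters. Using $\Pi$ rather than $\zeta$ as an unknown avoids any integration by parts against $h$.

\begin{proposition}\label{uniform}
Let $s>1$ and $\eps,\mu\in(0,1)$. Let $U\in C([0,T];X^{s+2})$ solve \eqref{GN}, with $|U(0)|_{X^s}\le K_0$ and $h(0)\ge h_{min}>0$. There are $c,K>0$, depending only on $s,b,K_0,h_{min}$, such that $|U(t)|_{X^s}\le K$ and $h(t)\ge h_{min}/2$ for $t\le\min(T,c/(\eps\kappa))$.
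\end{proposition}
\begin{proof}
We argue by continuity, assuming $|U|_{X^s}\le K$ and $h_{min}/2\le h\le2|h(0)|_\infty$. The constants $C$ may depend on $K$, but not on $\eps,\mu$. By \eqref{c1}, $|\nabla v|_\infty\le C\kappa$ and $|D_th|\le C\eps\kappa$.

Let $Ju=(u,\sqrt\mu\,\nabla\cdot u,\sqrt\mu\curl u)$, so that $|Ju|_{H^r}$ and $\|u\|_r$ are uniformly equivalent. Then $\mfT=J^*\Sigma J$, where $\Sigma$ is the symmetric matrix of the quadratic form
$$
(u,j_1,j_2)\mapsto h|u|^2+\tfrac13h^3j_1^2-\eps\sqrt\mu\,h^2(g\cdot u)j_1+\eps^2\mu h(g\cdot u)^2+j_2^2.
$$
It is positive definite, with bounds independent of $K$, and $|D_t\Sigma|\le C\eps\kappa$. Both $\Sigma$ and $h^2$ have the form $\mathrm{const}+\eps(w_1+w_2)$, with $w_1$ bounded in $H^s$ and $w_2$ bounded in $C_b^\infty$. Commutators with $w_1$ are handled by Lemma \ref{comm}, and $[\Lambda^r,w_2]$ has order $r-1$. The system \eqref{GN} reads
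\begin{equation}\label{sym}
D_t\Pi+h^2d=\eps(1-\eps b)g\cdot v,\qquad J^*(\Sigma Ja+\eps R)+\nabla\Pi=0,
\end{equation}
with $R=\big((\zeta+\mu\eps h^2Q+\mu\eps^2hB)g,\,-\sqrt\mu(\frac23h^3Q+\frac\eps2h^2B),\,0\big)$. For $r=s-1,s$ we have
$$\sqrt\mu|Q|_{H^r}\lesssim\sqrt\mu|\nabla v|_{H^s}\big(|\nabla v|_{H^{s-1}}+(r-s+1)|\nabla v|_\infty\big).$$
Hence $|R|_{H^{s-1}}\le C$ and $|R|_{H^s}\le C\kappa$.

$\bullet$ Estimate of $a$. Suppose that $\mfT a=J^*w$. Then $|Ja|_2\le C|w|_2$. Applying $\Lambda^r$, testing against $\Lambda^ra$ and using \eqref{c3}, we find $|Ja|_{H^r}\le C(|w|_{H^r}+|Ja|_{H^{r-\gamma}})$. By interpolation, $|Ja|_{H^r}\le C|w|_{H^r}$ for $r=s-1,s$. We use this with $\nabla\Pi=J^*(\nabla\Pi,0,0)$ for $r=s-1$, and with $\nabla\Pi=-\mu^{-1/2}J^*(0,\Pi,0)$ for $r=s$. The result is $\|Ja\|_{s-1}\le C$.

$\bullet$ Energy estimate. Let $\Pi_s=\Lambda^s\Pi$ and $v_s=\Lambda^sv$. We have $Ja=D_tJv+\eps[J,v\cdot\nabla]v$, and $|[J,v\cdot\nabla]v|_{H^s}\lesssim\sqrt\mu|\nabla v|_\infty|\nabla v|_{H^s}\le C\kappa$. Apply $\Lambda^s$ to \eqref{sym}. We use \eqref{c1} for $[\Lambda^s,h^2]d$ and $[\Lambda^s,\Sigma]Ja$, and \eqref{c2} for the transport terms. This yields
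$$
h^{-2}D_t\Pi_s+\nabla\cdot v_s=R_1,\qquad J^*(\Sigma D_tJv_s+R_2)+\nabla\Pi_s=0,
$$
with $|R_1|_2+|R_2|_2\le C\eps\kappa$. When we test against $\Pi_s$ and $v_s$, the terms $\nabla\cdot v_s$ and $\nabla\Pi_s$ cancel. The coefficients $h^{-2}$ and $\Sigma$ contribute only through their material derivatives and $\eps d$. By Lemma \ref{energy} and \eqref{scaling}, the derivative of $|\zeta|_2^2+(\mfT v,v)$ is $-\eps\mu\int d\omega^2$. Altogether
$$
E=|h^{-1}\Pi_s|_2^2+(\Sigma Jv_s,Jv_s)+|\zeta|_2^2+(\mfT v,v)\quad\hbox{satisfies}\quad|E'|\le C\eps\kappa.
$$

$\bullet$ Conclusion. The energy $E$ controls $\|v\|_s$, $|\Pi|_{H^s}$ and $|\zeta|_2$, with constants independent of $K$. Since $h^2=(1-\eps b)^2+2\eps\Pi$, it also controls $1/h$ as a multiplier of $H^{s-1}$. From $\nabla\zeta=h^{-1}(\nabla\Pi+\eps\zeta g)$ and interpolation, it controls $|\zeta|_{H^s}$. So we may fix $K$ such that $E\le E(0)+1$ implies $|U|_{X^s}\le K/2$. Taking then $c$ small closes the argument.
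\end{proof}

\subsection{Stability}\label{sec:stab}
The depths of two solutions cannot be compared in $L^2$ by an energy estimate. We compare them in Lagrangian variables, and in $H^{-1}$ in Eulerian variables. This suffices because $\mathcal L^{-1}$ maps $H^{-1}$ to $L^2$.

\begin{proposition}\label{stab}
Two $Z$-solutions on $[0,T]$ with the same initial value coincide. Let $U^n$ be $Z$-solutions on $[0,T]$ with $N^n(t)\le N$, and suppose that $U^n(0)$ converges in $X^0$. Then $U^n$ converges in $C([0,T];X^0)$ to a $Z$-solution, and $W^n$ converges in $L^\infty_TL^2$.
\end{proposition}
\begin{proof}
Let $U_1,U_2$ be two solutions with $N_i(t)\le N$. Constants depend on $N$ and $T$. Set $y_i=(\zeta_i,\sigma_i,q_i)$, $Y_i=y_i\circ\Phi_i$ and
$$
\varrho(t)=|\Phi_1-\Phi_2|_2+|Y_1-Y_2|_2+|v_1-v_2|_2.
$$
Then $\varrho\lesssim1$ and $\varrho(0)\lesssim|U_1(0)-U_2(0)|_{X^0}$. Let $\ell(\varrho)=\varrho\log(e+1/\varrho)$, and note that $\inf_{r\ge4}r\varrho^{1-2/r}\lesssim\ell(\varrho)$. Composition with $\Phi_i$ is bounded on every $L^r$. If $\mathcal M$ is the maximal operator, then almost everywhere (see \cite{CD})
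\begin{equation}\label{max}
|u\circ\Phi_1-u\circ\Phi_2|\lesssim|\Phi_1-\Phi_2|\,\big((\mathcal M\nabla u)\circ\Phi_1+(\mathcal M\nabla u)\circ\Phi_2\big).
\end{equation}
The functions $\Phi_1-\Phi_2$ and $v_1-v_2$ are bounded, so their $L^{2r/(r-2)}$ norms are $O(\varrho^{1-2/r})$. H\"older's inequality and Lemma \ref{ell}(iii) therefore give
\begin{equation}\label{loglip}
|u\circ\Phi_1-u\circ\Phi_2|_2+\big||v_1-v_2|\,|\nabla v_i|\big|_2\lesssim\ell(\varrho)\qquad(u=v_2,\ P_2,\ \Omega_2).
\end{equation}

$\bullet$ Estimate of functions of $y$. Let $\Theta(x,y)$ be bounded and Lipschitz. For a test function $\varphi$,
$$
\int\varphi\,\Theta(x,y_i)\,dx=\int(\varphi\circ\Phi_i)\,w_i\,dx,\qquad w_i=\frac{\Theta(\Phi_i,Y_i)\,h_i(0)}{1+\zeta_i\circ\Phi_i-b\circ\Phi_i}.
$$
The $w_i$ are bounded and $|w_1-w_2|_2\lesssim\varrho+\varrho(0)$. By \eqref{max}, $|\varphi\circ\Phi_1-\varphi\circ\Phi_2|_1\lesssim\varrho|\nabla\varphi|_2$. Hence
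\begin{equation}\label{weak}
|\Theta(\cdot,y_1)-\Theta(\cdot,y_2)|_{H^{-1}}\lesssim\varrho+\varrho(0).
\end{equation}

$\bullet$ Estimate of $W_1-W_2$. We have $\mathcal L_1(W_1-W_2)=F_1-F_2-(M_1-M_2)W_2$. Since $\det\nabla v=\curl(V_1\nabla V_2)=-\curl(V_2\nabla V_1)$, \eqref{loglip} gives
$$|\det\nabla v_1-\det\nabla v_2|_{H^{-1}}\lesssim\ell(\varrho).$$
Because $d=(\frac32g\cdot v-\sigma)/h$, the other terms of $F$ are polynomials in $v$. Their coefficients, and the entries of $M$, are bounded Lipschitz functions of $(x,y)$ on the relevant range. So the remaining part of the right-hand side is the sum of a term bounded pointwise by $C|v_1-v_2|$ and of terms
$$u\,\big(\Theta(\cdot,y_1)-\Theta(\cdot,y_2)\big),$$
where $u$ is $1$ or a component of $v_2$, $v_2\otimes v_2$ or $W_2$. Multiplication by a function of $W^{1,4}$ is bounded on $H^1$, hence on $H^{-1}$. By \eqref{weak} and Lemma \ref{ell},
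\begin{equation}\label{dW}
|W_1-W_2|_2\lesssim\ell(\varrho)+\varrho(0).
\end{equation}

$\bullet$ Estimate of $\varrho$. By \eqref{ODE}, $\partial_t(\Phi_i,Y_i)$ is a Lipschitz function of $\Phi_i$, $Y_i$ and $(v_i,P_i,\Omega_i)\circ\Phi_i$. Also
$$(\partial_t+v_1\cdot\nabla)(v_1-v_2)=a_1-a_2-((v_1-v_2)\cdot\nabla)v_2.$$
Thus \eqref{loglip} and \eqref{dW} give $\varrho(t)\lesssim\varrho(0)+\int_0^t\ell(\varrho)$. By Osgood's lemma,
$$
\varrho(t)\lesssim\varrho(0)^{\exp(-CT)},
$$
which proves uniqueness.

$\bullet$ Convergence. For the sequence $U^n$, we find that $v^n$ and $Y^n$ converge in $C([0,T];L^2)$, and $W^n$ in $L^\infty_TL^2$. As $v^n$ is bounded in $W^{1,4}$ and uniformly log-Lipschitz, it converges uniformly, and so do the flows and their inverses. Approximating $\lim Y^n$ by continuous compactly supported functions, we see that $y^n=Y^n\circ(\Phi^n)^{-1}$ converges in $C([0,T];L^2)$. The same then holds for $d^n$ and $\omega^n$. Since $a^n$ is bounded in $L^\infty_TH^1$ and $h^n$ converges boundedly in measure, we can pass to the limit in \eqref{GN}.
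\end{proof}

\subsection{Main result}\label{sec:main}
We are now in a position to prove the main result, which we state in the original variables.

\begin{theorem}\label{main}
Let $b\in C_b^\infty(\R^2)$ and $\eps,\mu\in(0,1)$. Let $U_0=(\zeta_0,v_0)\in X^0$ satisfy
$$\zeta_0\in L^\infty,\qquad\curl v_0\in L^\infty,\qquad h_0=1+\eps(\zeta_0-b)\ge h_{min}>0.$$

(i) The system \eqref{GN} has a finite energy solution with initial value $U_0$ on some interval $[0,T]$, $T>0$, if and only if $\nabla\cdot v_0\in L^\infty$.

\noindent Assume from now on that $\nabla\cdot v_0\in L^\infty$.

(ii) There is a maximal solution $U\in C([0,T_{max});X^0)\cap L^\infty_{loc}([0,T_{max});Z)$, and every finite energy solution with initial value $U_0$ is a restriction of $U$. One has $T_{max}\ge c/\eps$, where $c>0$ depends only on $\mu$, $b$, $h_{min}$ and $|U_0|_Z$.

(iii) If $T_{max}<\infty$, then
$$
\liminf_{t\to T_{max}}\ \inf_{\R^2}h(t,\cdot)=0\qquad\hbox{or}\qquad\limsup_{t\to T_{max}}|U(t)|_{X^0}=\infty.
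$$

(iv) If $U_0\in X^s$ with $s>1$, then $U\in C([0,T_{max});X^s)$. For each $T<T_{max}$, the solution map is continuous from a neighborhood of $U_0$ in $X^s$ to $C([0,T];X^s)$. Moreover, there are $c,K>0$, depending only on $s$, $b$, $h_{min}$ and an upper bound for $|U_0|_{X^s}$, such that $T_{max}>c/(\eps\kappa_s(\mu))$ and
$$
|U(t)|_{X^s}\le K,\qquad h(t)\ge h_{min}/2\qquad\hbox{for }0\le t\le\frac{c}{\eps\kappa_s(\mu)}.
$$
\end{theorem}

\begin{remark}\label{sharp}
The condition $s>1$ is sharp. Let $\psi$ be compactly supported, smooth away from $0$, and equal to $|x|^2\log\log(1/|x|)$ near $0$. Then $\psi\in H^3$ and $\Delta\psi$ is unbounded from above. Add any positive multiple of $(0,\nabla\psi)$ to a smooth initial value with positive depth. The new value lies in $X^s$ for all $s\le1$, and by (i) it has no finite energy solution.

At $s=1$ it does not help to allow an unbounded depth. Normalize $\eps=\mu=1$, and let $U\in C([0,T];X^1)$ solve \eqref{GN} with $\inf h>0$ and $a\in L^1_TH^1$. Then $v$ is bounded, $P\in L^1_T(L^{3/2}+L^2)$, and $|f|\lesssim|P|+f_0$ with $f_0\in L^1_TL^4$. Using \eqref{POm} twice gives $P\in L^1_TL^\infty$. Hence $u=h+(T-t)\sigma$ satisfies $D_tu\in L^1_TL^\infty$ and $u(T)>0$. All these functions are in $W^{1,1}_{loc}$, so the chain rule holds, and the argument for $r=\infty$ in Lemma \ref{chain} bounds $u(0)$ from below. Thus $\nabla\cdot v_0$ is bounded from above, which excludes the data just constructed.
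\end{remark}

\begin{remark}
Suppose that $T_{max}<\infty$ and that $h$ stays bounded from below. By (iii), Lemma \ref{energy} and Gronwall's lemma, both $\int_0^{T_{max}}|\curl v|_\infty dt$ and $\int_0^{T_{max}}|(\nabla\cdot v)_-|_\infty dt$ are infinite. We do not know whether this can happen. Nor do we claim that the assumption $\curl v_0\in L^\infty$ is necessary for existence.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
We use the normalization \eqref{scaling}, except for the bounds on $T_{max}$.

$\bullet$ Existence and uniqueness. The necessity in (i) is Proposition \ref{auto}. Conversely, let $U_0\in Z$ and let $U_0^n$ be mollifications of $U_0$. They converge in $X^0$, they are bounded in $Z$, and $\inf h_0^n\ge h_{min}-o(1)$. The theorem of \cite{Is} recalled in the introduction gives solutions $U^n$, continuous in $X^r$ for any fixed $r>2$. By Propositions \ref{Zest}(i) and \ref{tame}, and the blow-up alternative of \cite{Is}, they exist on a common interval $[0,T_0]$ on which $N^n\le N_0$. By Proposition \ref{stab} they converge to a $Z$-solution. Uniqueness follows from Propositions \ref{auto} and \ref{stab}. This defines the maximal solution, and $N(t)\to\infty$ as $t\to T_{max}$ if $T_{max}<\infty$. Then (iii) follows from Proposition \ref{Zest}(iii).

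After the scaling \eqref{scaling}, the quantity $\delta$ of Proposition \ref{Zest}(ii) can be taken equal to $C\eps$, with $C$ depending on $\mu$, $b$ and $|U_0|_Z$. This gives $T_{max}\ge c/\eps$ for small $\eps$. For the other values of $\eps$ we use Proposition \ref{Zest}(i).

$\bullet$ Persistence of regularity. If $U_0\in X^s$, Proposition \ref{tame} bounds the above $U^n$ in $L^\infty(0,T_0;X^s)$. So $U$ belongs to this space, and it is continuous in $X^s$ by the same proposition. Any $[0,T]\subset[0,T_{max})$ is covered in finitely many steps, since $N(t)$ is bounded on it.

$\bullet$ Continuous dependence. Let now $U_0^n\to U_0$ in $X^s$. It is enough to work on one such step $[0,T_0]$. There $U^n$ is bounded in $X^s$ and $W^n$ in $H^{s+1}$. By Proposition \ref{stab} and interpolation, $v^n\to v$ and $W^n\to W$ in $L^\infty(0,T_0;H^s)$. With the notation of \eqref{zeq}, it follows that $|S^n-S|_{H^s}\lesssim|z^n-z|_{H^s}+o(1)$. Let $\tilde z^n$ solve
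$$\partial_t\tilde z^n+v^n\cdot\nabla\tilde z^n=S,\qquad\tilde z^n(0)=z(0).$$
Then $\tilde z^n\to z$ in $C([0,T_0];H^s)$ by Lemma \ref{conv}. Applying \eqref{transp} to $z^n-\tilde z^n$, we get
$$|z^n(t)-z(t)|_{H^s}\lesssim o(1)+\int_0^t|z^n-z|_{H^s},$$
and Gronwall's lemma concludes.

$\bullet$ Uniform bounds. The solutions issued from mollified data are continuous in $X^{s+2}$ on their whole lifespan. By Proposition \ref{uniform} and (iii), they exist up to the time $c/(\eps\kappa)$ and satisfy the bounds of that proposition. Proposition \ref{stab} transfers these bounds to $U$.
\end{proof}

In the presence of symmetry the second alternative in (iii) disappears, and the result applies to the standard system. This covers the circular dam-break problem over a wet bed.

\begin{corollary}\label{radial}
Let $b$ be radial, and let $U_0\in Z$ be rotation invariant (swirl is allowed), with $\inf h_0>0$. Then $U$ also solves the standard Green-Naghdi equations. It is global unless $\liminf_{t\to T_{max}}\inf h(t,\cdot)=0$.
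\end{corollary}
\begin{proof}
By uniqueness $U(t)$ is rotation invariant, so $h,\Pi,Q,B$ are radial functions. If $O$ is a reflection fixing the origin, then $(O^{-1}a(Ox),P(Ox),-\Omega(Ox))$ also solves \eqref{Dirac}. Hence $\Omega(Ox)=-\Omega(x)$. As $\Omega$ is continuous and every point is fixed by some $O$, we get $\Omega=0$. The term that distinguishes the two systems therefore vanishes. Moreover $\mathcal E$, $|q|_{2,h}$ and $|q|_\infty$ are conserved, and $|\omega|_2\lesssim|q|_2+|\zeta|_2|q|_\infty$. So $|U|_{X^0}$ is bounded as long as $h$ is bounded from below.
\end{proof}

\subsection{Optimality of the time scale}\label{sec:opt}
The following theorem shows that the time in Theorem \ref{main}(iv) cannot be improved for any $s>1$. In particular, $X^s$ bounds on a time $c/\eps$ that are uniform in $\mu$ hold if and only if $s>2$. The data used are rotational, and the statement concerns the growth of the norm, not the lifespan.

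\begin{theorem}\label{optimal}
Let $b=0$, $s>1$ and $K\ge1$. There is a constant $C=C(s,K)$ with the following property. For every $\mu\in(0,1)$ there is a smooth $U_0=(0,v_0)$ with $|U_0|_{X^s}\le1$ such that, for all small enough $\eps$, the solution of \eqref{GN} satisfies $|U(t)|_{X^s}>K$ at some time $t\le C/(\eps\kappa_s(\mu))$.
\end{theorem}
\begin{proof}
Write $|u|_{X^s}$ for $|(0,u)|_{X^s}$, and fix $\mu$ and $T>0$. Suppose that for every divergence-free $v_0\in H^\infty$ with $|v_0|_{X^s}\le1$ there is a sequence $\eps\to0$ along which $|U|_{X^s}\le K$ on $[0,T/\eps]\cap[0,T_{max})$. We must show that $T\le C(s,K)/\kappa$. Note that $T_{max}>T/\eps$ for small $\eps$, by Theorem \ref{main}(iii).

$\bullet$ The limit $\eps\to0$. By the coercivity of $\mfT$, $a$ is bounded in $H^1$. Hence \eqref{GN} gives $\partial_t\zeta+d=O(\eps)$ and $\partial_td-\Gamma^2\zeta=O(\eps)$ in $L^2$, where $\Gamma=(-\Delta)^{1/2}(1-\frac\mu3\Delta)^{-1/2}$. In the time variable $\tau=\eps t$, the function $\psi=\Gamma\zeta+id$ thus satisfies
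$$\psi(\tau)=\int_0^\tau e^{i(\tau-\tau')\Gamma/\eps}w(\tau')\,d\tau',$$
with $w$ bounded in $L^\infty_TL^2$. The operator $\Gamma$ has no eigenvalue. The RAGE theorem \cite[Theorem 5.8]{CFKS} then states that, for every compact operator $\mathcal K$,
$$\sup_{|u|_2\le1}\int_0^T|\mathcal Ke^{i\tau\Gamma/\eps}u|_2^2\,d\tau\to0.$$
So $\mathcal K\psi\to0$ in $L^2_TL^2$. Take $\mathcal K=\chi(x)\varphi(D)\Gamma^{-1}$, with $\chi\in C_0^\infty(\R^2)$ and $\varphi\in C_0^\infty(\R^2\setminus\{0\})$ real and radial. Taking real parts, $\chi\varphi(D)\zeta\to0$. Very low and very high frequencies of $\zeta$ are uniformly small in $L^2_{loc}$, so $\zeta\to0$ in $L^2_TL^2_{loc}$.

The curl of the second equation of \eqref{GN} is
$$
\partial_\tau\omega+\nabla\cdot(v\omega)=-(1-\mu\Delta)^{-1}\curl(\zeta a).
$$
The right-hand side is bounded in $L^\infty_TL^2$ and tends weakly to $0$. Hence $\omega$ is compact in $C([0,T];L^2_{loc})$. Also $d=-\eps(\partial_\tau\zeta+\nabla\cdot(\zeta v))$ tends weakly to $0$. Any weak limit $u\in L^\infty_TH^{s+1}$ of $v$ therefore solves the incompressible Euler equations, and it is the smooth solution issued from $v_0$. We conclude that every smooth Euler flow with $|u(0)|_{X^s}\le1$ satisfies $|u(\tau)|_{X^s}\le K$ on $[0,T]$.

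$\bullet$ A bound on the deformation. This step and the next follow the ideas of \cite{BL}. Let $u$ be a smooth Euler flow with $|u(0)|_{X^s}\le1/2$, with initial vorticity $\omega_0$ and flow map $\Phi$. Take $\chi\in C_0^\infty$ with $|\chi|_2=1/2$ and a unit vector $\xi$. Let $u^n$ be the Euler flow with initial vorticity $\omega_0+\mu^{-1/2}\rho_n$, where
$$\rho_n=n^{-s-2}\Delta\big(\chi\cos(n\xi\cdot x)\big).$$
For large $n$ we have $|u^n(0)|_{X^s}\le1$, so $u^n$ is bounded in $L^\infty_TH^{s+1}$. It converges to $u$ in $L^\infty_TL^2$ by the usual energy estimate, hence in $L^\infty_TW^{1,\infty}$. Thus $\nabla\Phi^n\to\nabla\Phi$ uniformly. By Lemma \ref{conv}, $\omega_0\circ(\Phi^n)^{-1}\to\curl u$ in $H^s$. Therefore $w_n=\rho_n\circ(\Phi^n)^{-1}$ satisfies $\limsup|w_n|_{H^s}\le2K$. On the other hand,
$$
n^s|w_n|_2\to2^{-1/2}|\chi|_2,\qquad n^{s-1}|\nabla w_n|_2\to2^{-1/2}|\chi(\nabla\Phi)^{-T}\xi|_2.
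$$
The inequality $|\nabla w_n|_2\le|w_n|_2^{1-1/s}|w_n|_{H^s}^{1/s}$ gives $|\chi(\nabla\Phi)^{-T}\xi|_2\lesssim K^{1/s}$. Since $\chi$ and $\xi$ are arbitrary and $\det\nabla\Phi=1$, the maps $\Phi(\tau)$ and $\Phi(\tau)^{-1}$ are $L$-Lipschitz for $\tau\le T$, with $L=L(s,K)$.

$\bullet$ A hyperbolic flow. Let $\omega_0$ be odd in $x_1$ and in $x_2$, and nonnegative where $x_1x_2>0$. Then $\Phi$ preserves the axes and the quadrants, so that $|\Phi_j(\tau,x)|\ge|x_j|/L$ and $|\Phi(\tau,x)|\le L|x|$. By the Biot-Savart law,
$$
\lambda(\tau):=\partial_1u_1(\tau,0)=\frac1\pi\int\frac{\Phi_1\Phi_2}{|\Phi|^4}\,\omega_0\,dx\ge L^{-6}\lambda(0).
$$
Since $L\ge\partial_1\Phi_1(T,0)=\exp\int_0^T\lambda$, we obtain $T\lambda(0)\le L^6\log L$.

It remains to choose $\omega_0$ with $|u(0)|_{X^s}\le1/2$ and $\lambda(0)\gtrsim\kappa$. Fix a nonzero $\theta\in C_0^\infty(\{1<|x|<2\})$ with the above symmetry and sign. Let $j\ge1$ be the integer with $2^{j-1}\le\mu^{-1/2}<2^j$. We take
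$$
\omega_0=c\,\kappa\,\theta(x/\sqrt\mu),\qquad\omega_0=\frac c{\sqrt j}\sum_{l=0}^{j-1}\theta(2^lx),\qquad\omega_0=c\,\theta,
$$
for $s<2$, $s=2$ and $s>2$ respectively. By scaling, and because the terms of the sum have disjoint supports, $|u(0)|_{X^s}\lesssim c$ uniformly in $\mu$. The integral defining $\lambda(0)$ is invariant under dilations, so $\lambda(0)\gtrsim c\kappa$. Choosing $c=c(s)$ small ends the proof.
\end{proof}

\end{document}
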